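# Stable circular orbits of charged particles down to the horizon of stationary black holes in a magnetic field, with application to the Kerr–Newman black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the stable circular orbits of a particle of specific charge $e$ near a nonextremal stationary black hole, at all latitudes. They can approach the horizon only where its normal electric field vanishes. Each nondegenerate zero of that field supports a band of stable orbits ending at a proper distance proportional to $|e|^{-1/3}$; we compute the constant and both epicyclic frequencies. For the Kerr–Newman black hole in a uniform magnetic field $B$, treated exactly in the spin $a$, the band exists in an explicit interval of charges. In the Kerr metric, with $aB>0$, the interval is $-aB\sqrt{M^2-a^2}<Q<2aMB$, which includes the neutral hole. The band lies off the equatorial plane and, for large $|e|$, extends well inside the equatorial innermost stable orbit. The equatorial near-horizon orbits reported in earlier work do not solve the equations of motion.

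## I. How close to the horizon can a stable circular orbit lie?

The innermost stable circular orbit (isco) of a charged particle depends strongly on an ambient magnetic field. It has mostly been studied in the equatorial plane [1–5]. Azreg-Aïnou [6] derived the equatorial epicyclic frequencies for reflection-symmetric stationary solutions. Using a field valid to first order in the spin, he reported numerically that a magnetized Kerr–Newman black hole has further stable orbits between the horizon and the isco. We show that those particular orbits do not exist, but that the effect is real off the plane, for every nonzero subextremal spin.

Stable off-equatorial orbits are absent outside an isolated Kerr–Newman black hole [7]. Kovář et al. [8] found them numerically in Wald's field [9], for a hole carrying the Wald charge. The trapping of charges on surfaces $\mathbf E\cdot\mathbf B=0$ is an old idea of pulsar theory [10]. For Wald's field these surfaces were studied in [11–13]; Komissarov [12] anticipated a cloud of charges on them, and Kološ et al. [13] located their intersection with the horizon. To our knowledge, it has not been determined when stable orbits on them reach the horizon, where they end, or with what frequencies they oscillate there.

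Sections II and III set up the problem. Section IV answers these questions for a general stationary black hole (Statements 2 and 3). Section V treats the Kerr–Newman black hole (Statement 4), the orbits of [6], and the back-reaction of the field. We use $G=1$ and set the speed of light to one.

## II. The metric and the electromagnetic field

### A. The metric

We consider a circular, stationary, axisymmetric metric

$$ds^2=-N^2dt^2+R^2(d\varphi-\Omega\,dt)^2+h_{ab}\,dx^adx^b, \tag{1}$$

whose coefficients depend on two meridional coordinates $x^a$. No field equation and no reflection symmetry is assumed. The horizon $N=0$ is a sphere with surface gravity $\kappa>0$, and $\varphi$ corotates with it.

Near the horizon we use $z=N^2$ and a polar angle $\vartheta\in[0,\pi]$. Subscripts on functions denote partial derivatives. By regularity of the horizon we mean

$$\Omega=z\hat\Omega,\qquad R=\hat R\sin\vartheta,\qquad h^{zz}=4\kappa^2z+O(z^2),\qquad h^{z\vartheta}=O(z), \tag{2}$$

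where $\hat\Omega$, $\hat R>0$ and $h^{ab}$ are smooth in $(z,\vartheta)$ up to the horizon and the axis, and $h^{\vartheta\vartheta}>0$. The proper distance to the horizon is $\ell=(N/\kappa)[1+O(N^2)]$.

### B. The electromagnetic field

The potential is $A=-\Phi\,dt+\psi\,d\varphi$, and the magnetic field lines are the curves of constant $\psi$. A regular field has constant $\Phi$ on the horizon. After removing this constant we assume

$$\Phi=z\hat\Phi,\qquad \psi_z=R\beta, \tag{3}$$

with $\hat\Phi$, $\psi$ and $\beta$ smooth. The normal fields on the horizon are

$$E_\perp(\vartheta)=-2\kappa\,\Phi_z,\qquad B_\perp(\vartheta)=\sqrt{h^{\vartheta\vartheta}}\,\psi_\vartheta/R. \tag{4}$$

We call a zero of $E_\perp$ a *neutral ring*. A hole with no net charge always has one. The ring is *nondegenerate* if it is off the axis and, on it,

$$\partial_\vartheta E_\perp\neq0,\qquad B_\perp\neq0,\qquad \mu\equiv\frac{\partial^2\Phi}{\partial z^2}\Big|_{\psi}\neq0. \tag{5}$$

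## III. Perturbed circular motion

### A. Circular motion and epicyclic frequencies

The angular momentum per unit mass $L=u_\varphi+e\psi$ is conserved. Put

$$j=L-e\psi,\qquad y=j/R,\qquad \gamma=\sqrt{1+y^2},\qquad v=y/\gamma.$$

The normalization of the four-velocity gives the Hamiltonian of the meridional motion in the time $t$:

$$\mathcal H=e\Phi+\Omega j+N\sqrt{\gamma^2+h^{ab}u_au_b}=V+\frac{N}{2\gamma}h^{ab}u_au_b+\cdots,$$

$$V=e\Phi+\Omega j+N\gamma. \tag{6}$$

Circular orbits are the critical points of $V$ at fixed $L$, as in [8]. On them $d\tau=N\,dt/\gamma$, so a small displacement $\eta^a$ obeys

$$\frac{d^2\eta^a}{d\tau^2}+\frac{\gamma}{N}h^{ab}V_{bc}\,\eta^c=0. \tag{7}$$

The squared epicyclic frequencies $\omega_\pm^2$ are the eigenvalues of the matrix in (7). In a plane of symmetry they are the $\omega_r^2$ and $\omega_\theta^2$ of [6].

We call an orbit *stable* if both are positive. Then $\mathcal H$ has a strict local minimum. Since $\mathcal H$ and $L$ are conserved, the orbit is also stable under small finite perturbations.

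### B. Large specific charge

Where $d\psi\ne0$, take local coordinates $(\chi,\psi)$, with $\chi$ any coordinate along the field lines. At fixed $L$ and $e\neq0$ we may replace $\psi$ by $j$, because $\psi=(L-j)/e$. Write $V=e\Phi(\chi,\psi)+H(\chi,\psi,j)$, with $H=\Omega j+N\gamma$. The conditions for a circular orbit are

$$\Phi_\chi+e^{-1}H_\chi=0,\qquad H_j-\Phi_\psi-e^{-1}H_\psi=0, \tag{8}$$

and the Hessian in the coordinates $(\chi,j)$ is

$$\begin{aligned}
V_{\chi\chi}&=e\Phi_{\chi\chi}+H_{\chi\chi},\\
V_{\chi j}&=H_{\chi j}-\Phi_{\chi\psi}-e^{-1}H_{\chi\psi},\\
V_{jj}&=H_{jj}+e^{-1}(\Phi_{\psi\psi}-2H_{j\psi})+e^{-2}H_{\psi\psi}.
\end{aligned}\tag{9}$$

Here $H_j=\Omega+Nv/R$ and $H_{jj}=N/(R^2\gamma^3)$.

At $e^{-1}=0$, the first equation in (8) is $\Phi_\chi=0$, that is, $\mathbf E\cdot\mathbf B=0$. The second gives $v=R(\Phi_\psi-\Omega)/N$, which is admissible when $\partial_t+\Phi_\psi\partial_\varphi$ is timelike. The Jacobian of (8) with respect to $(\psi,j)$ is $\Phi_{\chi\psi}H_{jj}$. If it is nonzero, the implicit function theorem continues the solution to small $e^{-1}$. In (9) we then have $V_{jj}\to H_{jj}>0$, $V_{\chi j}=O(1)$ and $V_{\chi\chi}=e\Phi_{\chi\chi}+O(1)$. This gives a precise form of the trapping idea of [10,12].

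**Statement 1.** *Let $\Gamma$ be a compact arc, off the horizon and the axis, on which $\Phi_\chi=0$, $\Phi_{\chi\psi}\ne0$, $\Phi_{\chi\chi}\neq0$, and $\partial_t+\Phi_\psi\partial_\varphi$ is timelike. If $|e|$ is large and $e\Phi_{\chi\chi}>0$, there is a stable circular orbit within $O(|e|^{-1})$ of $\Gamma$ for every value of $\chi$ on $\Gamma$.*

This argument fails at the horizon, where the derivatives of $N=\sqrt z$ diverge. We turn to that region next.

## IV. Properties of the motion near the horizon

We work in a layer $0<N<N_0$, which will be made thinner a finite number of times. The number $N_0$, the constants $C$, and all $O$-terms depend only on the background, never on $e$ or $L$.

### A. Where stable orbits cannot lie

In this subsection $z$-derivatives are taken at fixed $\vartheta$ and $L$. From (2) and (3),

$$y_z=-e\beta-y\hat R_z/\hat R,\qquad \gamma_z=vy_z,\qquad \gamma_{zz}=y_z^2/\gamma^3+vy_{zz}.$$

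Hence $y_z$, $y_{zz}$ and $\gamma_z$ are $O(|e|+\gamma)$, uniformly up to the axis. Differentiating $V=e\Phi+z\hat\Omega Ry+\sqrt z\,\gamma$ gives

$$V_z=e\Phi_z+\frac{\gamma}{2N}+O(\gamma+|e|N), \tag{10}$$

$$V_{zz}=-\frac{\gamma}{4N^3}+O\!\left(\frac{|e|+\gamma}{N}+\frac{e^2N}{\gamma^3}\right). \tag{11}$$

For small $N_0$, the condition $V_z=0$ implies $\gamma\le C|e|N$. In particular there is no circular geodesic in the layer, a known fact [14].

Suppose also that $V_{zz}\ge0$. Multiplying (11) by $4N^3/\gamma$ gives

$$1\le C(N^2+\xi+\xi^2),\qquad \xi=|e|N^2/\gamma.$$

So $\xi$ is bounded below by a positive constant. Inserting this bound in (10) gives $\Phi_z=O(N)$.

**Statement 2.** *Every circular orbit in the layer has $\gamma\le C|e|N$. Every stable or marginally stable one satisfies*

$$\gamma\le C|e|N^2,\qquad |E_\perp(\vartheta)|\le CN. \tag{12}$$

*Stable orbits can therefore accumulate on the horizon only at neutral rings, and only as $|e|\to\infty$.*

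The first bound gives $\ell\gtrsim|e|^{-1/2}$. This exponent is attained at the equator of the magnetized Schwarzschild black hole [2,3], where both $E_\perp$ and $B_\perp$ vanish. A nondegenerate ring gives a different exponent.

### B. The orbits above a neutral ring

Let the ring be nondegenerate, with $\psi=\psi_0$ on it. We use (8) and (9) with $\chi=z$, and set

$$\varepsilon=\frac1{eN},\qquad H=Nk,\qquad k(N,\psi,j)=\gamma+N\hat\Omega j.$$

Since $\partial_z=(2N)^{-1}\partial_N$, equations (8) become

$$\Phi_z+\frac{\varepsilon}{2}(k+Nk_N)=0,\qquad k_j-N\hat\Phi_\psi-N\varepsilon k_\psi=0. \tag{13}$$

These are smooth in $(N,\varepsilon,\psi,j)$, including at $N=\varepsilon=0$. There they are solved by $(\psi,j)=(\psi_0,0)$, with Jacobian $\Phi_{z\psi}/R^2\ne0$. For $N<N_0$ and $|\varepsilon|<\varepsilon_0$ there is thus a smooth solution $(\psi,j)(N,\varepsilon)$, unique in a fixed neighbourhood of $(\psi_0,0)$. Each solution is a circular orbit, with $L=j+e\psi$.

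At $N=0$ the second equation forces $j=0$, and the first equation always gives $\Phi_z=O(\varepsilon)$. Hence

$$j=O(N),\qquad \psi-\psi_0=O(N^2+|\varepsilon|). \tag{14}$$

On this solution, (9) reads

$$\begin{aligned}
V_{jj}&=N\,[R^{-2}+O(N)],\\
V_{zj}&=\tfrac12(k_j/N+k_{Nj})-\Phi_{z\psi}-\tfrac12\varepsilon\,(k+Nk_N)_\psi,\\
V_{zz}&=e\Phi_{zz}-\frac{k-Nk_N-N^2k_{NN}}{4N^3}.
\end{aligned}\tag{15}$$

By (13), $k_j/N=\hat\Phi_\psi+\varepsilon k_\psi$. Therefore $V_{zj}$, like $V_{jj}/N$, is a smooth function of $(N,\varepsilon)$. By (14), $k=1+O(N^2)$ and $k_N=O(N)$. It follows that

$$S\equiv V_{zz}-\frac{V_{zj}^2}{V_{jj}}=e\Phi_{zz}-\frac{D}{4N^3}, \tag{16}$$

where $D=1+O(N^2)$ and $\Phi_{zz}=\mu+O(N^2+|\varepsilon|)$ are smooth in $(N,\varepsilon)$.

As $V_{jj}>0$, the orbit is stable exactly when

$$T\equiv4eN^3\,\Phi_{zz}/D>1.$$

This never happens if $e\mu<0$. Let $e\mu>0$. At fixed $e$ we have $N\,d/dN=N\partial_N-\varepsilon\partial_\varepsilon$, so

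$$\frac{d\ln T}{d\ln N}=3+O(N+|\varepsilon|)>0. \tag{17}$$

For large $|e|$, $T=O(e^{-2})$ at $|\varepsilon|=\varepsilon_0$, while $T>1$ at $N=N_0$. So $T=1$ at exactly one value $N_*$, of order $|e|^{-1/3}$. There both $N^2$ and $\varepsilon$ are $O(|e|^{-2/3})$, which gives

$$N_*=(4e\mu)^{-1/3}\big[1+O(|e|^{-2/3})\big]. \tag{18}$$

### C. Epicyclic frequencies

For $N\ge N_*$ we have $\varepsilon=O(N^2)$ and $V_{zz}=O(e)$. In the coordinates $(z,j)$, equations (2) and (4) give

$$h^{jj}=e^2R^2[B_\perp^2+O(N^2)],\qquad h^{zj}=O(eN^2),$$

with $B_\perp$ evaluated on the ring. The trace and determinant of the matrix in (7) are then

$$\omega_+^2+\omega_-^2=e^2B_\perp^2[1+O(N)],\qquad \omega_+^2\omega_-^2=4\kappa^2e^2B_\perp^2\,NS\,[1+O(N)].$$

By (16), $4NS=D(T-1)/N^2$. Integrating (17) gives $\ln T=3\ln(N/N_*)+O(N-N_*)$, and hence $T-1=[(N/N_*)^3-1][1+O(N)]$. The determinant is $O(N^4)$ times the squared trace, so

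$$\omega_+^2=e^2B_\perp^2[1+O(N)],\qquad
\omega_-^2=\frac{\kappa^2}{N^2}\left[\Big(\frac{N}{N_*}\Big)^3-1\right][1+O(N)]. \tag{19}$$

The angular velocity relative to the horizon is $\Omega+Nv/R=O(N^2)$.

### D. Absence of other stable orbits

Suppose all neutral rings are nondegenerate, so that there are finitely many. Take any stable or marginally stable orbit in the layer.

By (12), it lies within $O(N)$ of a ring in latitude, and $\varepsilon=O(N)$. Also $N\varepsilon k_\psi=O(\gamma/e)=O(N^2)$. Since $k_j=v/R+N\hat\Omega$, the second equation of (13) gives $v=O(N)$, and so $j=O(N)$. For small $N_0$, the orbit is therefore the unique solution found in Sec. IV B.

**Statement 3.** *Let all neutral rings be nondegenerate. There is a layer $N<N_0$, independent of $e$, with the following properties.*

1. *If no ring has $e\mu>0$, the layer contains no stable circular orbit.*
2. *For large $|e|$, the stable circular orbits in the layer form exactly one band $N_*<N<N_0$ above each ring with $e\mu>0$. Their frequencies are given by (19).*
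3. *Each band ends in a marginally stable orbit at proper distance*

$$\ell_*=\kappa^{-1}(4e\mu)^{-1/3}\big[1+O(|e|^{-2/3})\big]. \tag{20}$$

The mechanism is visible in the potential along a field line, $V\simeq\sqrt z+e\Phi$. Near a ring, the choice of field line adjusts the electric force until it balances gravity. The curvature $e\mu$ of the electric potential then overcomes the concavity of $\sqrt z$ when $4e\mu z^{3/2}>1$.

## V. Application

### A. The metric and electromagnetic field

Let $x=\cos\theta$, $s=\sin^2\theta$, $\rho^2=r^2+a^2x^2$ and $\Delta=r^2-2Mr+c^2$, with $|a|\le c<M$. The metric is

$$ds^2=-\frac{\Delta}{\rho^2}(dt-as\,d\varphi)^2+\frac{s}{\rho^2}\big[(r^2+a^2)d\varphi-a\,dt\big]^2+\frac{\rho^2}{\Delta}dr^2+\rho^2d\theta^2. \tag{21}$$

The choice $c^2=a^2+Q^2$ is the Kerr–Newman metric used in [6]. The choice $c=|a|$ is the Kerr metric, in which $Q$ is a test charge. Put $\delta=\sqrt{M^2-c^2}$ and $r_\pm=M\pm\delta$.

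With $b=B/2$, define the potentials by

$$(r^2+a^2)\Phi-a\psi=Qr+ab\Delta(2-s),\qquad \psi-as\Phi=bs(r^2-c^2). \tag{22}$$

The Appendix shows that this is an exact source-free Maxwell field on (21). It has charge $Q$ and tends to a uniform field $B$. It is Wald's field [9] for $c=|a|$. For $c^2=a^2+Q^2$, its expansion to first order in $a$ is the field of [6,15].

Here $\varphi$ is not corotating. Passing to the corotating angle replaces $\Phi$ by $\Phi-\Omega_H\psi$, where $\Omega_H=a/(r_+^2+a^2)$. This function is constant on the horizon by (22), and (2) and (3) hold with $\vartheta=\theta$. The replacement does not affect derivatives of $\Phi$ along field lines. On the horizon,

$$\kappa=\frac{\delta}{r_+^2+a^2},\qquad \nu\equiv\partial_rN^2=\frac{2\delta\rho^2}{(r_+^2+a^2)^2}.$$

We introduce

$$w=a\Phi+b(r^2-c^2),\qquad P=2r\Phi-Q-2ab(r-M)(2-s).$$

Then (22) gives $\psi=sw$ and

$$\rho^2w=aQr+a^2b\Delta(2-s)+b(r^2+a^2)(r^2-c^2), \tag{23}$$

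$$rP=\rho^2\Phi-2ax^2w. \tag{24}$$

Its derivatives in the coordinates $(r,s)$ are

$$\begin{aligned}
(r^2+a^2)\Phi_r-a\psi_r&=-P, & \psi_r-as\Phi_r&=2brs,\\
(r^2+a^2)\Phi_s-a\psi_s&=-ab\Delta, & \psi_s-as\Phi_s&=w.
\end{aligned}\tag{25}$$

In particular, $\rho^2\Phi_r=2abrs-P$ and $\rho^2\Phi_s=a(w-b\Delta)$.

We assume $aB\ne0$. The symmetries $(\varphi,a,B)\to-(\varphi,a,B)$ and $(e,Q,B)\to-(e,Q,B)$ preserve $Q/(aB)$ and $eaB$, so we may take $a>0$ and $B>0$.

### B. The weakly magnetized Kerr–Newman black hole

#### 1. Neutral rings

Equations (4) and (25) give $E_\perp=P/\rho^2$ and $B_\perp=2xw/\rho^2$. Using (23), (24) and $r_+^2-c^2=2r_+\delta$, we obtain

$$E_\perp=\frac{r_+^2-a^2x^2}{\rho^4}\,\big[Q-aB\delta\,f(x^2)\big],\qquad
f(Z)=-1+\frac{Z(3r_+^2+a^2Z)}{r_+^2-a^2Z}. \tag{26}$$

Since $f'>0$ on $[0,1]$, there is exactly one mirror pair of simple zeros $x=\pm x_0$, with $0<x_0<1$, if and only if

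$$-1<\frac{Q}{aB\delta}<\frac{2(r_+^2+a^2)}{r_+^2-a^2}. \tag{27}$$

Outside the closed interval there is no zero. For the Kerr metric, (27) becomes

$$-aB\sqrt{M^2-a^2}<Q<2aMB.$$

In that case the position of the rings is known; at $x_0^2=1/2$, our (26) reproduces Eq. (22) of [13]. We assume (27) from now on.

#### 2. The curve $\mathbf E\cdot\mathbf B=0$

For $r\ge r_+$ we have $r^2-c^2\ge2r\delta$. The lower bound in (27) then gives $aQr>-a^2b(r^2-c^2)$. By (23), $w>0$ everywhere outside and on the horizon.

Taking the determinant of (25) and using (24), we find

$$\rho^2(\Phi_r\psi_s-\Phi_s\psi_r)=-\frac{wG}{ar}, \tag{28}$$

$$\begin{aligned}
G&=arP-\frac{2a^2b^2r^2s\Delta}{w}\\
&=(r^2-a^2x^2)w-b\rho^2(r^2-c^2)-\frac{2a^2b^2r^2s\Delta}{w}.
\end{aligned}\tag{29}$$

Put $\zeta=1-b\Delta/w$. At a zero of $G$, the second form of (29) gives $w\ge b(r^2-c^2)$. Together with $Mr>c^2$ and $\Delta<(r-M)^2$, this yields

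$$w\ge b(r^2-c^2)>br(r-M)>br\sqrt\Delta,\qquad r\zeta>M. \tag{30}$$

We now show that $G$ has exactly one zero $s\in(0,1)$ for each $r\ge r_+$.

*On the equator, $G>0$.* There $G=ar^2(\Phi-2ab^2\Delta/w)$, and

$$\Phi=\frac{Q+2ab(r-M)}{r}>\frac{2ab(r-r_+)}{r}\geq0.$$

Hence $w>b(r^2-c^2)$. Since $c^2=r_+r_-$, we get $b\Delta/w\le\Delta/(r^2-c^2)\le(r-r_+)/r$. So $G>0$.

*On the axis, $G<0$.* There $G=arP$, and

$$\frac{\rho^2P}{r^2-a^2}=Q-4abM+\frac{4ab(c^2-a^2)\,r}{r^2-a^2}.$$

The right side does not increase with $r$. It is negative at $r_+$ by (26) and (27).

*At every zero, $G_s>0$.* We have

$$G_s=a^2\Big[w+b(r^2-c^2)-\frac{2b^2r^2\Delta}{w}\Big]+\Big[r^2-a^2x^2+\frac{2a^2b^2r^2s\Delta}{w^2}\Big]w_s.$$

The first bracket is positive by (30), and $w_s=a^2w\zeta/\rho^2>0$.

Thus $G=0$ is a smooth curve $s=s(r)$ in each hemisphere, running from the neutral ring to infinity. On it $\Phi_s>0$, so $\psi_s=w+as\Phi_s>0$ and $(r,\psi)$ are local coordinates. By (28), the derivative of $\Phi$ along field lines has a simple zero in $\psi$ on the curve.

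Finally, by (21) and (25), the vector $\psi_s\partial_t+\Phi_s\partial_\varphi$ has squared norm

$$-\frac{\Delta}{\rho^2}\,(w^2-a^2b^2s\Delta).$$

By (30) it is timelike for $r>r_+$.

#### 3. Stability and the isco

It remains to find the sign of $\Phi''$, where a prime denotes $d/dr$ along a field line. Substituting $s=\psi/w$ in the first equation of (22) gives

$$(r^2+a^2)\Phi-a\psi-Qr-2ab\Delta+ab\psi\,\Delta/w=0.$$

Differentiate twice at a point of the curve. There $\Phi'=0$, $w'=2br$ and $w''=2b+a\Phi''$. The result is

$$(\rho^2+a^2s\zeta)\,\Phi''=2(2ab-\Phi)-2abs\zeta+\frac{8ab^2rs}{w}(r\zeta-M).$$

By (24), the equation $G=0$ can be written as

$$(r^2-a^2x^2)(2ab-\Phi)=2ab\,\big[r^2s\zeta+(c^2-a^2)x^2\big].$$

Combining the last two equations,

$$(\rho^2+a^2s\zeta)\,\Phi''=aB\left[\frac{\rho^2s\zeta+2(c^2-a^2)x^2}{r^2-a^2x^2}+\frac{4brs}{w}(r\zeta-M)\right]. \tag{31}$$

By (30), both terms are positive. Hence $\Phi''>0$ along the whole curve, for every spin.

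On the ring, $\zeta=1$ and $w=Br_+\delta\rho^2/(r_+^2-a^2x^2)$. Write $\rho_0$ and $s_0$ for the values there. Then

$$B_\perp=\pm\frac{2Br_+\delta\,x_0}{r_+^2-a^2x_0^2},\qquad \mu=\frac{\Phi''}{\nu^2}=\frac{aB\,K}{(r_+^2+a^2)\,\nu^2},$$

$$K=\frac{s_0\rho_0^2+2(c^2-a^2)x_0^2}{r_+^2-a^2x_0^2}+\frac{2s_0(r_+^2-a^2x_0^2)}{\rho_0^2}>0. \tag{32}$$

Both rings are therefore nondegenerate, and Statement 3 applies.

Near a ring, $(r-r_+)/N^2$ is a smooth positive function of $(z,\psi)$, equal to $1/\nu$ on the ring. As in (17), $d\ln(r-r_+)/d\ln N=2+O(N+|\varepsilon|)$ along the band. So $r$ increases along the band, and (14) and (18) give its inner radius:

$$r_*-r_+=\frac12\left(\frac{\delta\rho_0^2}{K^2}\right)^{1/3}(eaB)^{-2/3}\,\big[1+O(|e|^{-2/3})\big]. \tag{33}$$

The band covers all radii from $r_*$ up to a radius that stays a fixed distance above $r_+$ as $|e|$ grows. Statement 1, with $\chi=r$, covers any remaining compact range. Since $E_\perp\ne0$ at the equator, Statement 2 keeps the stable equatorial orbits away from the horizon.

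**Statement 4.** *Consider the metric (21) and the field (22), with $aB\neq0$.*

1. *Suppose (27) holds and $eaB>0$. For any $r_1>r_+$ and all sufficiently large $|e|$, there is a mirror pair of stable off-equatorial circular orbits at every radius $r_*<r\le r_1$. There is no stable circular orbit with $r<r_*$, at any latitude. Thus (33) is the true isco.*
2. *Under (27), the stable equatorial orbits stay outside a radius $r_{\rm eq}>r_+$ that is independent of $e$. For large $eaB$, the orbits with $r_*<r<r_{\rm eq}$ therefore lie between the horizon and the equatorial isco.*
3. *Suppose that (27) holds and $eaB\le0$, or that $Q/(aB\delta)$ lies outside the closed interval (27). Then a layer around the horizon, independent of $e$, contains no stable circular orbit.*

For a neutral hole, the leading terms as $a/M\to0$ are $x_0^2=1/3$ and $K=2$. Then (33) becomes

$$r_*-r_+\simeq\frac M2\,(eaB)^{-2/3}.$$

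Large coupling is the usual situation for elementary particles. A proton near a hole of ten solar masses in a field of $10^4$ gauss has $eBM\approx5\times10^3$.

#### 4. The equatorial orbits of Ref. [6]

The inner orbits of [6] were reported at $1.994987<r<1.995024$, for $M=1$, $Q=0.1$, $a=0.01$, $eQ=0.002$ and $eB=1$. With $U=u^t-au^\varphi$, the equations of equatorial circular motion used there are

$$\Delta U^2-(r^2u^\varphi-aU)^2=r^2,$$

$$(Mr-Q^2)U^2-r^4(u^\varphi)^2=er^3\big[F_{rt}U+(F_{r\varphi}+aF_{rt})u^\varphi\big].$$

Both the field of [6] and the exact field (22) satisfy $F_{rt}=(Q-aMB)/r^2$ and $|F_{r\varphi}+aF_{rt}|\le Br$ in the plane. The first equation gives $|U|\ge r/\sqrt\Delta$ and $r^2|u^\varphi|\le(a+\sqrt\Delta)|U|$. The second then requires

$$\frac{Mr-Q^2-(a+\sqrt\Delta)^2}{\sqrt\Delta}\le|e(Q-aMB)|+|eB|\,r\,(a+\sqrt\Delta). \tag{34}$$

For $r_+<r\le2.2$ we have $r>1.99$ and $\sqrt\Delta<0.68$. The left side of (34) then exceeds $2.2$. For $0\le eB\le1$, the right side is below $1.53$.

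*For these parameters there is no equatorial circular orbit, stable or not, with $r_+<r\le2.2$.* The reported branch is not a solution.

### C. Back-reaction of the field

The exact magnetized Kerr–Newman solution of the Einstein–Maxwell equations [16] is written out in [17]. It has seed parameters $(M,a,q)$ and charge $q+2aMB-q^3B^2/4$. Its metric coefficients and potentials are smooth in $(r,\theta,q,B)$ in the sense of Sec. II, and they satisfy (2) and (3).

Fix $0<|a|<M$ and set $q=(\lambda-2M)aB$, with $\lambda$ in a compact subset of $(-\sqrt{M^2-a^2},\,2M)$. As $B\to0$, the metric tends to the Kerr metric. The field divided by $B$ tends to (22) divided by $B$, with $Q=\lambda aB$ and $c=|a|$. The convergence holds with all derivatives up to the horizon.

The number of simple zeros of $E_\perp$ and the inequalities (5) persist under such small changes. *For all sufficiently small $B\neq0$, the exact solution therefore has exactly two neutral rings, both nondegenerate with $\mu aB>0$, and Statement 3 applies to it.* This includes the exactly neutral hole. It also includes the asymptotically Melvin case $q=-aMB$ of [17].

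## VI. Conclusion

Stable circular orbits of charged particles do exist between the horizon and the equatorial isco. They lie above the latitudes where the electric field on the horizon changes sign. When these rings are nondegenerate, they account for all stable circular orbits near the horizon, and the inner edge and frequencies are given by (19) and (20).

For the magnetized Kerr–Newman black hole we obtained the interval of charges (27) and the true isco (33), with no expansion in the spin. A neutral rotating hole always lies in this interval. As $|e|$ grows, its isco approaches the horizon and the orbital angular velocity there tends to $\Omega_H$.

We have not treated extremal horizons or the two endpoints of (27). We have also not computed the smallest $|e|$ at which the band appears. Radiation reaction and screening by a plasma were neglected.

## Appendix: Maxwell's equations for the field (22)

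In the coordinates $(t,r,x,\varphi)$ we have $\sqrt{-g}=\rho^2$. For $i,k\in\{t,\varphi\}$,

$$\rho^2g^{ik}=-\frac{l^il^k}{\Delta}+\frac{m^im^k}{s},\qquad l=(r^2+a^2,\,a),\quad m=(as,\,1).$$

Using (25) and $\partial_x=-2x\,\partial_s$,

$$X^i\equiv\rho^2F^{ri}=\frac{-Pl^i+2br\Delta\,m^i}{\rho^2},\qquad
Y^i\equiv\rho^2F^{xi}=\frac{2abxs\,l^i-2xw\,m^i}{\rho^2}.$$

The only nontrivial equations are $\partial_rX^i+\partial_xY^i=0$. Contracting the left side with the covector $(1,-as)$ gives

$$-P_r+\partial_x(2abxs)-2axY^\varphi=\frac{2}{\rho^2}(rP+2ax^2w)-2\Phi.$$

Contracting it with $(-a,\,r^2+a^2)$ gives

$$\partial_r(2br\Delta)-2rX^\varphi-\partial_x(2xw)=2b(r^2-c^2)-2w+\frac{2a}{\rho^2}(rP+2ax^2w).$$

Both expressions vanish, by (24) and the definition of $w$. The two covectors are independent, so Maxwell's equations hold.

As $r\to\infty$, $\psi\simeq Br^2s/2$ and $-X^t\to Q-4abM+6abMs$. The average of the last expression over the sphere is $Q$, which is therefore the charge.
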